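\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bl}{\bar\lambda}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{Simple zeros of the Yablonskii--Vorob'ev hierarchy\\ outside a polylogarithmic set of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conjecture that the nonzero roots of the generalized Wronskian--Hermite polynomials $W_N^{[m,k,l]}$ are simple. For every member of the Yablonskii--Vorob'ev hierarchy ($k=2$), where the conjecture is due to Clarkson and Mansfield, we prove that it fails for at most $O((\log T)^C)$ orders $N\le T$, with $C$ an absolute constant. For arbitrary coprime $m$ and $k$, we show that the same bound holds in a residue class modulo $m$ as soon as the conjecture is true for five orders in that class. The proofs combine a $p$-adic Frobenius factorization of Schur functions, Skolem's method, and an auxiliary polynomial for the second Painlev\'e hierarchy. We then apply the result to rational solutions of this hierarchy and to rogue wave patterns.
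\end{abstract}

\tableofcontents

\section{Introduction}

Fix $m\ge2$, and normalize the Gould--Hopper polynomials $h_n(z)$ by
\begin{equation}
\sum_{n\ge0}h_n(z)\epsilon^n=\exp(z\epsilon+\epsilon^m).
\end{equation}
Given $k\ge2$ and $1\le l\le k-1$, the generalized Wronskian--Hermite polynomial $W_N^{[m,k,l]}(z)$ of order $N\ge1$ is the monic multiple of
\begin{equation}
\Wr\bigl[h_l(z),h_{l+k}(z),\ldots,h_{l+(N-1)k}(z)\bigr],
\end{equation}
and $W_0^{[m,k,l]}=1$. When $k=2$ and $m=2g+1$, a rescaling of $z$ turns these polynomials into the $g$-th member of the Yablonskii--Vorob'ev hierarchy, which gives the rational solutions of the $g$-th equation of the second Painlev\'e hierarchy \cite{CM,BBB}. The case $k=3$ gives the Okamoto polynomial hierarchies \cite{YY3}.

The roots of $W_N^{[m,k,l]}$ locate the individual waves in the large-parameter rogue wave patterns of many integrable equations \cite{YY1,YY2,YY3,ZHFW,WZ}. The theorems describing these patterns rest on the following assumption.

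\begin{conjecture}\label{conj}
The polynomial $W_N^{[m,k,l]}(z)$ has no multiple root other than $z=0$.
\end{conjecture}

For $k=2$ this goes back to Clarkson and Mansfield \cite{CM}. The general form comes from \cite{YY3,ZHFW} and is Conjecture~1 of Wu and Zhang \cite{WZ}. It is known for all $N$ when $(m,k)=(3,2)$ or $(2,3)$ \cite{Kam,FOU}, and Wu and Zhang added $(m,k)=(2,4)$. In these three cases the proofs use recurrences of Toda type. Wu and Zhang also settled the ranges $N=2$, $m>l$ and $N\ge3$, $2m>l+(N-1)k$, by interlacing and sign-regularity. For a fixed triple $(m,k,l)$, these ranges contain only finitely many orders.

Here we fix $(m,k,l)$ and let the order grow. Let $d(N)$ be the number of distinct nonzero multiple roots of $W_N^{[m,k,l]}$, and call $N$ \emph{good} if $d(N)=0$. Our main result concerns the entire Yablonskii--Vorob'ev hierarchy.

\begin{theorem}\label{thm:main}
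There is an absolute constant $C$ such that, for $k=2$, $l=1$ and every odd $m\ge3$:
\begin{enumerate}[(i)]
\item all but $O_m((\log T)^C)$ orders $N\le T$ are good;
\item $d(N)=o(N^2)$ as $N\to\infty$, with no order excluded.
\end{enumerate}
\end{theorem}

For even $m$ and $k=2$ the polynomials are monomials. For other values of $k$ we reduce the analogue of (i) to a finite check.

\begin{theorem}\label{thm:five}
Let $\gcd(m,k)=1$ and $1\le l\le k-1$. If a residue class modulo $m$ contains five good orders $N\ge0$, then all but $O((\log T)^C)$ orders $N\le T$ in this class are good. The constant $C$ is absolute, and the implied constant depends only on $m,k,l$ and the five orders.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} shows, for example, that good orders have density one in every interval $[T,T+(\log T)^{C+1}]$, among the primes, and among the values of any integer polynomial with positive leading coefficient. Theorem~\ref{thm:five} shows that, for a given coprime pair $(m,k)$ and a given $l$, checking the orders $N<5m$ is enough for the same conclusions.

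These results fall short of Conjecture~\ref{conj}. We do not show that the exceptional set is finite, we do not verify the hypothesis of Theorem~\ref{thm:five} for general $k$, and we do not treat $\gcd(m,k)>1$. The proof gives $C=14000$, which we have not tried to improve.
\end{remark}

The proof has three parts. First, for a large prime $p$, we factor $W_N^{[m,k,l]}$ approximately according to the $p$-core and $p$-quotient of its Young diagram. Iterating the factorization shows that all but $p^{O(1)}$ roots have a valuation with $p$ in its denominator. Such roots come in groups of size divisible by $p$. Second, the remaining roots depend $p$-adically analytically on $N$, so Skolem's method bounds by $p^{O(1)}$ the number of orders for which one of them is multiple. Since $d(N)\le kN^2$ cannot be a nonzero multiple of all large primes up to $3\log N$, this gives Theorem~\ref{thm:five}. Third, for $k=2$, we prove $d(N)=o(N^2)$ with an auxiliary polynomial, and we combine this with bounded gaps between primes to produce the five good orders.

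Several of these ideas have predecessors. The divisibility argument follows Schur's treatment of truncated exponentials, in the form given by Coleman \cite{Col}. For $(m,k)=(3,2)$, Kaneko and Ochiai \cite{KO} studied the dependence of the coefficients on $N$ and the reduction modulo $p$. Congruences and Newton polygons for $m=2$ appear in \cite{GG}, and the description of the zero root by cores is from \cite{BDS}. The factorization uses Dwork's splitting of the exponential \cite{Dw} and a Wronskian bound of Dwork and Robba \cite{DR}. Skolem's method was recently applied to common roots of Legendre polynomials by Kadets and Mangoubi \cite{KM}. The auxiliary polynomial is modelled on estimates for intersections with subvarieties of codimension two in Nevanlinna theory \cite{NWY}.

Section~\ref{sec:prelim} contains the combinatorial and $p$-adic tools. Section~\ref{sec:padic} describes the $p$-adic distribution of the roots. Theorems~\ref{thm:five} and~\ref{thm:main} are proved in Sections~\ref{sec:five} and~\ref{sec:main}, and Section~\ref{sec:app} gives the applications.

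\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Notations}

From now on $\gcd(m,k)=1$, and we put
\[
C_0=\frac{(m^2-1)(k^2-1)}{24},\qquad \theta=1-\frac1m .
\]
The letter $p$ denotes a prime with
\begin{equation}\label{eq:p}
p>4m(C_0+3).
\end{equation}
In particular $p>16m$ and $p>k$. We write $\nu=1/(p-1)$. Let $v$ be the valuation of $\C_p$ with $v(p)=1$, and let $\mathcal O$ be its valuation ring.

A nonzero algebraic number in $\C_p$ is called \emph{tame} if the denominator of its valuation is prime to $p$. By the theory of Newton polygons, the number of roots of valuation $u/e$ (in lowest terms) of a polynomial over $\Q_p$ is a multiple of $e$. Hence:
\begin{quote}
(N)\quad A finite $\Gal(\overline\Q_p/\Q_p)$-stable set of nonzero numbers with no tame element has cardinality divisible by $p$.
\end{quote}

\subsection{Young diagrams, cores and Schur functions}

For a series $f=\sum f_n\epsilon^n$ with $f_0=1$, let $s_{\lambda/\mu}(f)=\det(f_{\lambda_i-\mu_j-i+j})$. We set
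\[
S_{\lambda/\mu}(z,t)=s_{\lambda/\mu}\bigl(e^{z\epsilon+t\epsilon^m}\bigr),\qquad W_\lambda(z)=H_\lambda S_\lambda(z,1),
\]
where $H_\lambda$ is the product of the hook lengths of $\lambda$. The polynomial $S_{\lambda/\mu}$ is homogeneous of weight $|\lambda|-|\mu|$ when $z$ and $t$ have weights $1$ and $m$. We write $\kappa(\lambda)$ for the $m$-core of $\lambda$.

For $0\le l<k$ and $N\ge0$, let $\lambda(l,N)$ be the partition with $\beta$-numbers $l,l+k,\ldots,l+(N-1)k$, and let $\mathcal F$ be the set of all these partitions. Then $W_N^{[m,k,l]}=W_{\lambda(l,N)}$. The partition $\lambda(l,N)$ is a $k$-core of size at most $kN^2$, and its hook lengths are less than $kN$. We use the following standard facts.

\begin{enumerate}[(S1)]
\item One has $s_\lambda(fg)=\sum_\mu s_\mu(f)s_{\lambda/\mu}(g)$ and $S_\lambda(z,0)=z^{|\lambda|}/H_\lambda$. The coefficient of $z^a$ in $W_\lambda$ is $H_\lambda\chi^\lambda(m^b1^a)/(a!\,b!)$, where $a+mb=|\lambda|$. This is $m^b$ times a value of a central character. So $W_\lambda$ is monic, and its coefficients are integers of absolute value at most $|\lambda|!$ \cite[Ch.~I]{Mac}.

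\item Let $(\lambda^{(c)})$ be the $q$-quotient of $\lambda$. The hook lengths of $\lambda$ divisible by $q$ are $q$ times the hook lengths of the $\lambda^{(c)}$. The function $s_{\lambda/\mu}(f(\epsilon^q))$ vanishes unless $\lambda$ and $\mu$ have the same $q$-core, in which case it equals
\[
\sgn_q(\lambda)\sgn_q(\mu)\prod_c s_{\lambda^{(c)}/\mu^{(c)}}(f).
\]
Here $\sgn_q=\pm1$ is the $q$-sign, which is $1$ on $q$-cores \cite[\S2.7]{JK}, \cite[I.5, Ex.~24]{Mac}.

\item By (S1) and (S2), the term of $S_\lambda$ of lowest degree in $z$ is
\[
L_\lambda=\pm\frac{z^{|\kappa|}\,t^{(|\lambda|-|\kappa|)/m}}{H_\kappa H'_\lambda},\qquad \kappa=\kappa(\lambda),
\]
where $H'_\lambda$ is the product of $h/m$ over the hook lengths $h$ divisible by $m$.

\item If $\gcd(q,k)=1$, the $q$-core of a $k$-core is a $k$-core \cite{Ol}, and so has size at most $(q^2-1)(k^2-1)/24$ \cite{OS}. In particular, $|\kappa(\lambda)|\le C_0$ for every $k$-core $\lambda$.

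\item Let $\gcd(q,k)=1$ and $N=qM+r$ with $0\le r<q$. Sorting the $\beta$-numbers by residue modulo $q$ shows that the $q$-quotient of $\lambda(l,N)$ consists of the partitions
\[
\lambda\bigl(\lfloor (l+ki)/q\rfloor,\,M+1\bigr)\quad(0\le i<r),\qquad
\lambda\bigl(\lfloor (l+ki)/q\rfloor,\,M\bigr)\quad(r\le i<q),
\]
all of which lie in $\mathcal F$. The $q$-core depends only on $l$ and $r$.

\item The shifted Schur function $s^*_\mu(\lambda)=S_{\lambda/\mu}(1,0)/S_\lambda(1,0)$ is a polynomial of weighted degree at most $|\mu|$ in the sums $\sum_i((\lambda_i-i)^j-(-i)^j)$, the $j$-th sum having weight $j$ \cite{OO}. For $\lambda=\lambda(l,N)$ the $j$-th sum is a polynomial in $N$ of degree at most $j+1$. Hence $s^*_\mu(\lambda(l,N))$ is a polynomial in $N$ of degree at most $2|\mu|$.
\end{enumerate}

\subsection{Two $p$-adic lemmas}

The first lemma is a form of the Dwork--Robba bound \cite{DR}.

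\begin{lemma}\label{lem:DR}
Fix $t\in\C_p$ and $s\in\Q$, and extend $v$ to $\C_p(z)$ as the Gauss valuation with $v(z)=s$. Then $v(S_{\lambda/\mu})\ge v(S_\lambda)-|\mu|s$. In particular, $v(s^*_\mu(\lambda))\ge0$.
\end{lemma}

\begin{proof}
Let $\beta_i$ and $b_j$ $(1\le i,j\le n)$ be $\beta$-numbers of $\lambda$ and $\mu$, and let $f_i$ be the coefficient of $\epsilon^{\beta_i}$ in $e^{z\epsilon+t\epsilon^m}$. Up to sign,
\[
S_{\lambda/\mu}=\det\bigl(f_i^{(b_j)}\bigr),\qquad S_\lambda=\Wr[f_1,\ldots,f_n].
\]
After rescaling $z$ we may assume $s=0$. The ring $R$ of rational functions with $v\ge0$ is then closed under $\partial=d/dz$ and contains all logarithmic derivatives. The monic operator of order $n$ annihilating the $f_i$ factors as $(\partial-u_n)\cdots(\partial-u_1)$, where each $u_i$ is the logarithmic derivative of a ratio of Wronskians. So it lies in $R[\partial]$. Dividing $\partial^b$ by this operator gives $f_i^{(b)}=\sum_{j<n}r_{bj}f_i^{(j)}$, with $r_{bj}\in R$ independent of $i$. Thus $S_{\lambda/\mu}/S_\lambda$ is a determinant with entries in $R$.
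\end{proof}

The second lemma is the version of Skolem's method that we need.

\begin{lemma}\label{lem:Sk}
Let $\Phi(x,Y)=\sum_{b\ge0}f_b(x)Y^b$, where $f_b\in\C_p[x]$ and $\deg f_b\le2mb$. Suppose that there is $b_0\le p^7$ such that, for all integers $x\ge0$ and all $b$,
\[
v(f_{b_0}(x))=0,\qquad v(f_b(x))\ge p^{-4}|b-b_0|.
\]
Let $x_0\ge0$ be an integer for which the zeros $Y_1,\ldots,Y_{b_0}$ of $\Phi(x_0,\cdot)$ in $\mathcal O$ are distinct. Then at most $\sum_{i\ne j}v(Y_i-Y_j)$ integers $x\ge0$ with $x\equiv x_0\pmod{p^{14}}$ are such that $\Phi(x,\cdot)$ has a multiple zero in $\mathcal O$.
\end{lemma}

\begin{proof}
We first recall an estimate of Amice \cite{Am}. If $x\in x_0+p^{12}\mathcal O$, then
\[
v\bigl(x(x-1)\cdots(x-j+1)\bigr)\ge\sum_{i=1}^{12}\lfloor j/p^i\rfloor,
\qquad\text{so}\qquad
v\binom xj\ge-\frac{j\nu}{p^{12}} .
\]
Expand $f_b$ in the basis $\binom xj$. The coefficients are integer combinations of values at nonnegative integers. Therefore, on this disc,
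\[
v(f_b(x))\ge p^{-4}|b-b_0|-2mb\nu p^{-12}.
\]
For $b\ne b_0$ we have $b\le2p^7|b-b_0|$, so the right side is at least $\frac12p^{-4}|b-b_0|$. For $b=b_0$ it exceeds $-1$, so all nonconstant coefficients of $f_{b_0}(x_0+p^{13}\xi)$ have positive valuation.

Hence $\Phi(x_0+p^{13}\xi,Y)$ belongs to the Tate algebra $\mathcal O\langle\xi,Y\rangle$, and its reduction is a nonzero constant times $Y^{b_0}$. By Weierstrass preparation \cite[\S5.2.2]{BGR}, it is a unit times a monic polynomial in $Y$ of degree $b_0$ over $\mathcal O\langle\xi\rangle$. Let $\Delta\in\mathcal O\langle\xi\rangle$ be the discriminant of this polynomial, so that $v(\Delta(0))=\sum_{i\ne j}v(Y_i-Y_j)$. The integers to be counted give distinct zeros $\xi_1,\ldots,\xi_r\in p\Z$ of $\Delta$. Since $\prod(\xi-\xi_i)$ divides $\Delta$ in $\mathcal O\langle\xi\rangle$, we get $r\le v(\Delta(0))$.
\end{proof}

\section{Zeros over the $p$-adic numbers}\label{sec:padic}

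Define the \emph{exponent} of a root $z_0$ of $W_\lambda$ to be
\[
\sigma(z_0)=(p-1)v(z_0)-\theta,
\]
with $\sigma(0)=+\infty$. The roots are algebraic integers, so $\sigma(z_0)\ge-\theta$, with equality exactly for units. A nonzero root is tame if and only if the denominator of its exponent is prime to $p$. Let $n_\lambda(\sigma)$ be the number of roots of exponent at least $\sigma$, counted with multiplicity.

For $\sigma\in\Q$, let $v_\sigma$ be the Gauss valuation on $\Q_p[z,t]$ with $v_\sigma(z)=\nu(1+\sigma)$ and $v_\sigma(t)=\nu$. If $f=\sum c_az^at^b$ is homogeneous of weight $n$, then
\begin{equation}\label{eq:vs}
v_\sigma(f)=\frac{\nu n}{m}+\min_a\{v(c_a)+\nu a(\sigma+\theta)\}.
\end{equation}
For $f=S_\lambda$, the largest $a$ attaining the minimum is $n_\lambda(\sigma)$. The minimum is attained more than once exactly when $\sigma$ is the exponent of a root.

\subsection{A Frobenius factorization}

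Let $\bl$ and $(\lambda^{(c)})$ denote the $p$-core and the $p$-quotient of $\lambda$. Let $\varphi$ be the substitution $z\mapsto-z^p/p$, $t\mapsto-t^p/p$. Since $p\nu-1=\nu$, we have
\begin{equation}\label{eq:phi}
v_\sigma(\varphi(f))=v_{p\sigma}(f).
\end{equation}

\begin{proposition}\label{prop:frob}
Let $\lambda\in\mathcal F$ and $P_\lambda=\sgn_p(\lambda)\,S_{\bl}\prod_c\varphi(S_{\lambda^{(c)}})$. Then
\[
v_\sigma(S_\lambda-P_\lambda)>v_\sigma(P_\lambda)\qquad\text{for } -\theta\le\sigma\le\frac1{2m}.
\]
\end{proposition}

\begin{proof}
Put $E(x)=\exp(x+x^p/p)$ and $\Theta(\epsilon)=E(z\epsilon)E(t\epsilon^m)$, so that
\[
e^{z\epsilon+t\epsilon^m}=\Theta(\epsilon)\,e^{\varphi(z)\epsilon^p+\varphi(t)\epsilon^{mp}}.
\]
By (S1) and (S2),
\begin{equation}\label{eq:expand}
S_\lambda=\sum_\mu\pm s_\mu(\Theta)\prod_c\varphi\bigl(S_{\lambda^{(c)}/\mu^{(c)}}\bigr),
\end{equation}
where $\mu\subseteq\lambda$ runs over the partitions with $p$-core $\bl$. The same formula for $\bl$ reads $S_{\bl}=s_{\bl}(\Theta)$. So the term $\mu=\bl$ is $P_\lambda$.

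No hook length of $\bl$ is divisible by $p$, and $|\kappa(\bl)|\le C_0<p$ by (S4). By (S1) and (S3), the coefficients of $S_{\bl}$ are $p$-integral and its lowest coefficient is a unit. Therefore
\begin{equation}\label{eq:core}
v_\sigma(S_{\bl})=\nu\Bigl(\frac{|\bl|}m+|\kappa(\bl)|(\sigma+\theta)\Bigr)\le\nu\Bigl(\frac{|\bl|}m+C_0\Bigr).
\end{equation}
For $\sigma>-\theta$, this value is attained only by the lowest term.

Now let $|\mu|=|\bl|+pw$ with $w\ge1$. The series $E(x)$ is the Artin--Hasse exponential, which is $p$-integral, times $\prod_{i\ge2}\exp(-x^{p^i}/p^i)$. Accordingly $\Theta=\Theta_0\Theta_1$, where $\Theta_0$ is $p$-integral and $\Theta_1$ is a series in $\epsilon^p$. For $i\ge2$ we have $(i+\nu)/p^i\le2\nu/p$. So the coefficient of $\epsilon^n$ in $\Theta_1$ is a polynomial in $z,t$ whose coefficients have valuation at least $-2\nu n/p$.

In the sum $s_\mu(\Theta)=\sum_\rho s_\rho(\Theta_0)s_{\mu/\rho}(\Theta_1)$, only partitions $\rho$ with $p$-core $\bl$ contribute, and these satisfy $|\mu|-|\rho|\le pw$. Hence the coefficients of $s_\mu(\Theta)$ have valuation at least $-2\nu w$, and \eqref{eq:vs} gives
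\[
v_\sigma(s_\mu(\Theta))\ge\nu\Bigl(\frac{|\bl|+pw}m-2w\Bigr).
\]
Since $\sum_c|\mu^{(c)}|=w$, Lemma~\ref{lem:DR} and \eqref{eq:phi} give
\[
\sum_cv_\sigma\bigl(\varphi(S_{\lambda^{(c)}/\mu^{(c)}})\bigr)\ge\sum_cv_\sigma\bigl(\varphi(S_{\lambda^{(c)}})\bigr)-\nu(1+p\sigma)w .
\]
So the valuation of the term $\mu$ in \eqref{eq:expand} exceeds $v_\sigma(P_\lambda)$ by at least
\[
\nu\Bigl(w\Bigl(\frac pm-3-p\sigma\Bigr)-C_0\Bigr)\ge\nu\Bigl(\frac p{2m}-3-C_0\Bigr)>0. \qedhere
\]
\end{proof}

Comparing the dominant terms of $S_\lambda$ and $P_\lambda$ gives the next statement. For (b), take $\sigma=-\theta$. Each $S_{\lambda^{(c)}}$ is then dominated at $p\sigma$ by its leading term.

\begin{corollary}\label{cor:frob}
Let $\lambda\in\mathcal F$.
\begin{enumerate}[(a)]
\item If $-\theta<\sigma\le1/(2m)$, then
\[
n_\lambda(\sigma)=|\kappa(\bl)|+p\sum_cn_{\lambda^{(c)}}(p\sigma).
\]
If such a $\sigma$ is the exponent of a root of $W_\lambda$, then $p\sigma$ is the exponent of a root of some $W_{\lambda^{(c)}}$.
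\item $W_\lambda\equiv z^{|\lambda|-|\bl|}W_{\bl}\pmod p$.
\end{enumerate}
\end{corollary}

\subsection{The tame roots}

Let $\lambda\in\mathcal F$ and $\kappa=\kappa(\lambda)$, and denote $m$-quotients by $(\lambda^{[c]})$. Write $W_\lambda(z)=z^{|\kappa|}\prod_i(z^m-X_i)$. Expanding $S_\lambda$ by (S1) and (S2) gives
\begin{equation}\label{eq:G}
\prod_i\Bigl(1-\frac X{X_i}\Bigr)=\sum_{b\ge0}g_bX^b,\qquad
g_b=\sum_\rho\sgn_m(\rho)\frac{H_\kappa}{H_\rho}\prod_cs^*_{\rho^{[c]}}\bigl(\lambda^{[c]}\bigr),
\end{equation}
where $\rho$ runs over the partitions with $m$-core $\kappa$ and size $|\kappa|+mb$.

\begin{lemma}\label{lem:gap}
Let $\lambda\in\mathcal F$. No nonzero root of $W_\lambda$ has exponent at least $2$. For every $i\ge0$, no root has exponent in $[2/p^i,4/p^i]$, and $n_\lambda(3/p^i)\le2C_0p^{2i}$.
\end{lemma}

\begin{proof}
The values of $s^*$ in \eqref{eq:G} are $p$-integral by Lemma~\ref{lem:DR}. For $\rho\ne\kappa$ we have
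\[
v(H_\rho)\le v(|\rho|!)<2\nu(|\rho|-|\kappa|).
\]
Indeed, the middle term is $0$ if $|\rho|<p$, and otherwise it is less than $\nu|\rho|$, while $|\rho|>2|\kappa|$. So for $X=z^m$ with $v(z)\ge2\nu$, the constant term of \eqref{eq:G} strictly dominates. This proves the first claim and shows $n_\lambda(3)=|\kappa|\le C_0$.

The other claims follow by induction on $i$ from Corollary~\ref{cor:frob}(a) and (S5), since $4/p\le1/(2m)$. The induction gives $n_\lambda(3/p^i)\le C_0(1+p^2+\cdots+p^{2i})$.
\end{proof}

\begin{proposition}\label{prop:tame}
For $\lambda\in\mathcal F$, every tame nonzero root of $W_\lambda$ is a unit or has exponent greater than $3/p^3$.
\end{proposition}

\begin{proof}
Let $\sigma\ne-\theta$ be the exponent of such a root. We apply Corollary~\ref{cor:frob}(a) for as long as the exponent lies in $(-\theta,1/(2m)]$. The partitions shrink at each step, so the process ends. It gives $i\ge0$ and a root $z'$ of some $W_{\lambda'}$, $\lambda'\in\mathcal F$, whose exponent $\sigma'=p^i\sigma$ is either $-\theta$ or lies in $(1/(2m),2)$.

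In the first case $i\ge1$ and $\sigma=-\theta/p^i$, which contradicts tameness.

In the second case, let $e$ be the denominator of $v(z')$. It is at most the number of roots of $W_{\lambda'}$ with this valuation, so $e\le n_{\lambda'}(3/p)\le2C_0p^2$. The number $me\sigma'$ is a positive integer smaller than $4mC_0p^2<p^3$. Hence $v(\sigma')\le2$. Tameness means $v(\sigma)\ge0$, so $i\le2$. Thus $\sigma>1/(2mp^2)>3/p^3$.
\end{proof}

\subsection{Large primes}

\begin{lemma}\label{lem:large}
Suppose that the hook lengths of $\lambda=\lambda(l,N)$ are less than $p^2$, and that those of its $mp$-core $\lambda'$ are less than $p$. Then
\[
d(N)\equiv d'\pmod p\qquad\text{for some } 0\le d'\le|\lambda'|.
\]
One can take $d'=0$ if the reduction of $W_{\lambda'}$ modulo $p$ has no nonzero multiple root.
\end{lemma}

\begin{proof}
Here $\bl=\lambda'$ and $\kappa(\lambda)=\kappa(\lambda')$. Counting the hook lengths of $\lambda$ divisible by $mp$ in two ways gives
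\[
\frac{|\lambda|-|\lambda'|}{mp}=\sum_c\frac{|\lambda^{(c)}|-|\kappa(\lambda^{(c)})|}{m}.
\]
Since $p\sum_c|\lambda^{(c)}|=|\lambda|-|\lambda'|$, every $\kappa(\lambda^{(c)})$ is empty. Corollary~\ref{cor:frob}(a) and Lemma~\ref{lem:gap} now give $n_\lambda(1/(2m))=|\kappa(\lambda)|$. So no nonzero root has exponent at least $1/(2m)$.

Each $\lambda^{(c)}$ has hook lengths less than $p$, so by (S3) all roots of $W_{\lambda^{(c)}}$ are units. By Corollary~\ref{cor:frob}(a), the nonzero roots of $W_\lambda$ that are not units have exponent $-\theta/p$, and so are not tame. By (N), $d(N)$ is congruent modulo $p$ to the number $d'$ of multiple roots that are units. Corollary~\ref{cor:frob}(b) gives both assertions about $d'$.
\end{proof}

\section{Proof of Theorem \ref{thm:five}}\label{sec:five}

Throughout this section, $\mathcal A$ is a residue class modulo $m$ containing five good orders $j_1,\ldots,j_5$.

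\subsection{Good orders in arithmetic progressions}

\begin{lemma}\label{lem:AP}
For every sufficiently large multiple $q$ of $m$, each residue class modulo $q$ contained in $\mathcal A$ contains a good order $N\le2q^{100}$.
\end{lemma}

\begin{proof}
Put $T=q^{100}$. Let $N\in(T,2T]$ lie in the given class, and let $p\in(T^{0.51},T^{0.96}]$ be a prime dividing some $N-j_i$. Then $N\equiv j_i\pmod{mp}$, so by (S5) the $mp$-core of $\lambda(l,N)$ is $\lambda(l,j_i)$. For large $q$, the nonzero roots of $W_{\lambda(l,j_i)}$ remain simple modulo $p$. So Lemma~\ref{lem:large} gives $p\mid d(N)$. Such a prime divides only one of the numbers $N-j_i$.

Let $\Pi(N)$ be the product of these primes. They do not divide $q$, so Mertens' theorem gives
\[
\sum_N\log\Pi(N)=5\sum_{T^{0.51}<p\le T^{0.96}}\Bigl(\frac T{qp}+O(1)\Bigr)\log p=\bigl(2.25+o(1)\bigr)\frac Tq\log T .
\]
There are $T/q$ values of $N$, so one of them has $\Pi(N)\ge T^{2.2}$. This exceeds $kN^2\ge d(N)$, and therefore $d(N)=0$.
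\end{proof}

\subsection{Counting the orders with a tame multiple root}

\begin{proposition}\label{prop:count}
For every sufficiently large prime $p$, the number of $N\in\mathcal A$ for which $W_N^{[m,k,l]}$ has a tame nonzero multiple root is $O(p^{13617})$.
\end{proposition}

\begin{proof}
Fix $N_*\in\mathcal A$ with $0\le N_*<mp^3$. Write $N=N_*+mp^3x$ with $x\ge0$, and put $\lambda=\lambda(l,N)$. A nonzero multiple root of $W_\lambda$ corresponds to a repeated value among the $X_i$ in \eqref{eq:G}. Proposition~\ref{prop:tame} leaves two kinds of tame roots, and we put each kind into the form required by Lemma~\ref{lem:Sk}.

\emph{Units.} By (S1),
\[
\prod_i(1-X_iy)=\sum_ba_by^b,\qquad a_b=\sum_{|\mu|=mb}s_\mu\bigl(e^{\epsilon^m}\bigr)s^*_\mu(\lambda).
\]
By (S6), $a_b$ is a polynomial in $x$ of degree at most $2mb$. By Corollary~\ref{cor:frob}(b), the number of units among the $X_i$ is
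\[
b_0=\frac{|\bl|-|\kappa(\bl)|}m\le C_0p^2,
\]
which does not depend on $x$. By Corollary~\ref{cor:frob}(a), all other roots have exponent at least $-\theta/p$. So the other $X_i$ satisfy $v(X_i)\ge(m-1)/p\ge1/p$. Thus
\[
v(a_{b_0})=0,\qquad v(a_b)\ge\max\{0,(b-b_0)/p\}.
\]
Choose $\gamma\in\C_p$ with $v(\gamma)=1/(2p)$. Then $f_b=a_b\gamma^{b_0-b}$ satisfies the hypotheses of Lemma~\ref{lem:Sk}. The zeros in $\mathcal O$ are the numbers $\gamma/X_i$ with $X_i$ a unit.

\emph{Roots of exponent greater than $\sigma_0=3/p^3$.} By (S5) and (S6), the coefficient $g_b$ in \eqref{eq:G} is a polynomial in $x$ of degree at most $2b$. Put
\[
V_\lambda(\sigma)=v_\sigma(S_\lambda)-v_\sigma(L_\lambda)=\min_b\{v(g_b)+bm\nu(\sigma+\theta)\}.
\]
We claim that $n_\lambda(3/p^i)$ and $V_\lambda(3/p^i)$ depend only on $l$ and on $N$ modulo $mp^i$.

For $i=0$ they equal $|\kappa(\lambda)|$ and $0$, by Lemma~\ref{lem:gap}. For the inductive step, note that (S2) gives
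\[
v(H'_\lambda)=\sum_c\Bigl(v(H'_{\lambda^{(c)}})+\frac{|\lambda^{(c)}|-|\kappa(\lambda^{(c)})|}m\Bigr).
\]
Combine this with Proposition~\ref{prop:frob}, \eqref{eq:core}, (S3) and the relation $|\lambda|=|\bl|+p\sum_c|\lambda^{(c)}|$. For $0<\sigma\le1/(2m)$ we obtain
\[
V_\lambda(\sigma)=\sum_cV_{\lambda^{(c)}}(p\sigma)+\nu(\sigma+\theta)\bigl(|\kappa(\bl)|-|\kappa(\lambda)|\bigr)+\Bigl(\nu(p\sigma+\theta)-\frac1m\Bigr)\sum_c|\kappa(\lambda^{(c)})| .
\]
By (S5), all the cores in this formula depend only on $l$ and on $N$ modulo $mp$. Moreover, adding $mp^i$ to $N$ adds $mp^{i-1}$ to the order of each $\lambda^{(c)}$. The claim follows from this formula and Corollary~\ref{cor:frob}(a).

Consequently $V_\lambda(\sigma_0)$ and $b_0=(n_\lambda(\sigma_0)-|\kappa(\lambda)|)/m$ do not depend on $x$. Lemma~\ref{lem:gap} gives $b_0\le p^7$. Choose $\gamma,\gamma'\in\C_p$ with
\[
v(\gamma)=m\nu(\sigma_0+\theta),\qquad v(\gamma')=V_\lambda(\sigma_0).
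\]
By Lemma~\ref{lem:gap} again, $|v(X_i)-v(\gamma)|\ge m\nu p^{-3}\ge p^{-4}$ for all $i$. The Newton polygon of \eqref{eq:G} therefore shows that $f_b=g_b\gamma^b/\gamma'$ satisfies the hypotheses of Lemma~\ref{lem:Sk}. The zeros in $\mathcal O$ are the numbers $X_i/\gamma$ coming from roots of exponent greater than $\sigma_0$.

\emph{The count.} The class $\mathcal A$ splits into $p^{17}$ classes modulo $mp^{17}$. Each of them corresponds to one value of $N_*$ and one class of $x$ modulo $p^{14}$. By Lemma~\ref{lem:AP}, each contains a good order $N_0=O(p^{1700})$, and we take $x_0$ to correspond to $N_0$.

Let $\Gamma=|\lambda(l,N_0)|=O(p^{3400})$. For this order, $\prod_i(X-X_i)$ has integer coefficients bounded by $\Gamma!$, and its discriminant $D$ is nonzero. So $v(D)\le\log_2|D|=O(\Gamma^4)$. All $v(X_i-X_j)$ are nonnegative, so in both cases above
\[
\sum_{i\ne j}v(Y_i-Y_j)\le v(D)+\Gamma^2=O(p^{13600}).
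\]
Applying Lemma~\ref{lem:Sk} in each of the $p^{17}$ classes completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
Let $p_1$ be such that Proposition~\ref{prop:count} applies to all $p>p_1$. Suppose that $N\le T$ lies in $\mathcal A$ and is not good, so that $1\le d(N)\le kT^2$. The product of the primes in $(p_1,3\log T]$ is $T^{3+o(1)}$. So for large $T$, one of these primes $p$ does not divide $d(N)$. By (N), the polynomial $W_N^{[m,k,l]}$ has a tame nonzero multiple root at this prime. Summing the bound of Proposition~\ref{prop:count} over $p\le3\log T$ gives $O((\log T)^{13618})$ possible values of $N$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $k=2$, $l=1$ and $m=2g+1$. Then $\lambda(1,N)$ is the staircase $\delta_N=(N,N-1,\ldots,1)$.

\subsection{The second Painlev\'e hierarchy}

Define the Lenard polynomials by $\mathcal L_0=\frac12$ and $\partial\mathcal L_{j+1}[U]=(\partial^3+4U\partial+2U')\mathcal L_j[U]$, with $\mathcal L_{j+1}[0]=0$. Put
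\[
\mathcal E[u]=(\partial+2u)\mathcal L_g[u'-u^2].
\]
This is $u^{(2g)}$ plus nonlinear terms of lower order. It is homogeneous of weight $2g+1$ when $u^{(i)}$ has weight $i+1$. The $g$-th equation of the hierarchy is
\begin{equation}\label{eq:PII}
\mathcal E[u]=zu+\alpha .
\end{equation}
Let $Q_N(z)=H_{\delta_N}S_{\delta_N}(z,-4^g/m)$, which is a rescaling of $W_N^{[m,2,1]}$. By \cite[Section~2]{BBB}, the function $u_N=(\log(Q_{N-1}/Q_N))'$ solves \eqref{eq:PII} with $\alpha=N$, and
\begin{equation}\label{eq:miura}
u_N'-u_N^2=2(\log Q_{N-1})'' .
\end{equation}
If $u_N$ has residue $r$ at $z_0$, then \eqref{eq:miura} shows that $Q_{N-1}$ and $Q_N$ vanish there to orders $r(r+1)/2$ and $r(r-1)/2$. In particular, at a multiple root of $Q_N$ the function $u_N$ has a simple pole with residue $r\ne0,\pm1$.

\begin{lemma}\label{lem:laurent}
Consider the Laurent solutions
\[
u=\frac rx+\sum_{j\ge1}c_jx^{j-1},\qquad x=z-z_0,
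\]
of \eqref{eq:PII} with $r\ne0,\pm1$. There are at most $2g+1$ possible values of $r$. For each of them there are fixed polynomials, the $j$-th of degree at most $j$, which express $c_j$ in terms of $z_0$, $\alpha$ and at most $2g-2$ of the coefficients.
\end{lemma}

\begin{proof}
We have $\mathcal E[r/x]=c(r)x^{-2g-1}$, where $c$ is a nonzero polynomial of degree at most $2g+1$. Equation \eqref{eq:PII} forces $c(r)=0$.

The linearization $\mathcal E'$ of $\mathcal E$ at $r/x$ sends $x^{j-1}$ to $\iota(j)x^{j-1-2g}$, where $\iota$ is a monic polynomial of degree $2g$. Differentiating $\mathcal E[r/x]=0$ gives $\iota(-1)=0$. Next, the modified KdV flow $\partial\mathcal E[u]$ commutes with the flow $\mathcal K[u]=u'''-6u^2u'$ \cite{Di}. At $u=r/x$ the first flow vanishes, so $\partial(\mathcal E'\mathcal K[r/x])=0$. Since $\mathcal K[r/x]=6(r^3-r)x^{-4}\ne0$, it follows that $\iota(-3)=0$. Thus $\iota$ has at most $2g-2$ positive integer roots, and we treat the corresponding $c_j$ as free parameters.

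For every other $j$, the coefficient of $x^{j-1-2g}$ in \eqref{eq:PII} gives
\[
\iota(j)c_j=P_j(c_1,\ldots,c_{j-1})+z_0c_{j-2g}+c_{j-2g-1}+\alpha\,\delta_{j,2g+1}.
\]
Here $c_0=r$, $c_i=0$ for $i<0$, and $P_j$ is homogeneous of weight $j$ when $c_i$ has weight $i$. The degree bound follows by induction.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $F(z,\alpha,U_0,\ldots,U_{2g-1})$ be a nonzero complex polynomial. For all large $N$, the rational function $F(z,N,u_N,\ldots,u_N^{(2g-1)})$ is not identically zero.
\end{lemma}

\begin{proof}
Equation \eqref{eq:PII} has a unique formal solution $\hat u=\sum_{i\ge1}e_i(\alpha)z^{-i}$, and $e_i\in\alpha\Q[\alpha]$. At $\alpha=N$ it is the expansion of $u_N$ at infinity. The coefficients of the series $F(z,\alpha,\hat u,\ldots,\hat u^{(2g-1)})$ are polynomials in $\alpha$, so it suffices to show that this series is nonzero.

Write $\hat u=\alpha y+O(\alpha^2)$. Then $Ly=1$, where $L=\partial^{2g}-z$. Also write
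\[
F(z,\alpha,\alpha U)=\alpha^eF_0(z,U)+O(\alpha^{e+1}),\qquad F_0\ne0 .
\]
The coefficient of $\alpha^e$ in our series is $F_0(z,y,\ldots,y^{(2g-1)})$. So it suffices to show that $y,\ldots,y^{(2g-1)}$ are algebraically independent over $\C(z)$. We use a standard argument of differential Galois theory \cite{BS,vdPS}.

The operator $L$ has the single slope $(2g+1)/(2g)$ at infinity, so it is irreducible. Let $K_0$ be its Picard--Vessiot field, $V$ its solution space, and $G$ its Galois group. The group $G$ acts faithfully and irreducibly on $V$, so it is reductive. The field $K=K_0(y,\ldots,y^{(2g-1)})$ is a Picard--Vessiot field for $\partial L$. The map $\tau\mapsto\tau y-y$ identifies $\Gal(K/K_0)$ with a $G$-stable subspace of $V$, which must be $0$ or $V$.

If it were $0$, the reductive group $G$ would act on the affine space $y+V$ and would fix a point. This point would be a rational solution of $Ly=1$. But a rational solution has no finite pole, and degrees rule out a polynomial solution. So the subspace is $V$, and $K/K_0$ has transcendence degree $2g$.
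\end{proof}

\subsection{The number of multiple roots}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix a positive integer $A$. We look for a polynomial $F(z,\alpha,U_0,\ldots,U_{2g-1})\ne0$, of total degree at most $D$, such that
\[
F(z,\alpha,u,\ldots,u^{(2g-1)})=O(x^{AD})
\]
for every Laurent solution in Lemma~\ref{lem:laurent}.

For each residue $r$, the left side is a series starting at $x^{-2gD}$ or later. Its coefficient of $x^n$ depends linearly on $F$, and is a polynomial of degree at most $n+(2g+1)D$ in at most $2g$ variables. Requiring these polynomials to vanish identically for $n<AD$ imposes $O_{A,g}(D^{2g+1})$ linear conditions. On the other hand, $F$ has at least $D^{2g+2}/(2g+2)!$ coefficients. So $F$ exists for some $D$ depending only on $A$ and $g$.

By Lemma~\ref{lem:indep}, $R_N=F(z,N,u_N,\ldots,u_N^{(2g-1)})$ is a nonzero rational function for all large $N$. Its finite poles lie among the at most $N^2$ roots of $Q_{N-1}Q_N$, and each has order at most $2gD$. Its pole at infinity has order at most $D$. It vanishes to order at least $AD$ at each multiple root of $Q_N$. Hence
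\[
AD\cdot d(N)\le2gDN^2+D .
\]
As $A$ is arbitrary, $d(N)=o(N^2)$.
\end{proof}

\subsection{Good orders in every residue class}

For $j<0$, put $\delta_j=\delta_{-1-j}$.

\begin{lemma}\label{lem:stair}
Let $j\in\Z$, and let $q>2|j|+1$ be odd. If $N\ge0$ and $N\equiv j\pmod q$, then the $q$-core of $\delta_N$ is $\delta_j$.
\end{lemma}

\begin{proof}
For $j\ge0$ this follows from (S5). For $j=-1-r$ with $r\ge0$, we may take $N=q-1-r$ by (S5). The $\beta$-numbers $1,3,\ldots,2N-1$ represent each residue modulo $q$ once, except for $-1,-3,\ldots,-(2r+1)$. So the $q$-core has the $\beta$-set
\[
\{0,\ldots,q-1\}\setminus\{q-1,q-3,\ldots,q-2r-1\},
\]
which is a $\beta$-set of $\delta_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By Theorem~\ref{thm:five}, it is enough to find infinitely many good orders in each class modulo $m$. Represent the class by $j$ with $|j|\le g$. Then $\delta_j$ is an $m$-core, so $W_{\delta_j}$ is a monomial.

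By Zhang's theorem \cite{Zh}, there is $K\ge1$ such that $p$ and $p'=p+K$ are both prime for infinitely many $p$. For such a large $p$, take
\[
N=j+mp=(j-mK)+mp' .
\]
By Lemma~\ref{lem:stair}, the $mp$-core of $\delta_N$ is $\delta_j$ and its $mp'$-core is $\delta_{j-mK}$. Applying Lemma~\ref{lem:large} to both primes gives
\[
d(N)=pw,\qquad d(N)\equiv d'\pmod{p'},\qquad 0\le d'\le|\delta_{j-mK}|,
\]
for some integer $w\ge0$. Since $p\equiv-K\pmod{p'}$, the prime $p'$ divides $Kw+d'$. Part (ii) gives $w=o(p)$, so $0\le Kw+d'<p'$ for large $p$. Therefore $w=0$, and $N$ is good.
\end{proof}

\section{Rational solutions and rogue wave patterns}\label{sec:app}

If $N-1$ and $N$ are both good, the orders of vanishing computed after \eqref{eq:miura} leave only the residues $\pm1$ away from the origin. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}
Fix $g\ge1$. For all but $O_g((\log T)^C)$ positive integers $N\le T$, every nonzero pole of the rational solution $u_N$ of \eqref{eq:PII} has residue $1$ or $-1$.
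\end{corollary}

Yang and Yang \cite{YY1} analysed the $N$-th order rogue wave of the focusing nonlinear Schr\"odinger equation when its internal parameter $a_{2g+1}$ is large and the others stay bounded. Assuming that the nonzero roots of $Q_N$ are simple, they showed that the outer region contains one Peregrine wave for each nonzero root. By (S3), there are $|\delta_N|-|\kappa(\delta_N)|$ such roots.

\begin{corollary}
Fix $g\ge1$. For all but $O_g((\log T)^C)$ orders $N\le T$, the pattern theorem of \cite{YY1} holds unconditionally. For these orders the outer region contains exactly $|\delta_N|-|\kappa(\delta_N)|$ Peregrine waves.
\end{corollary}

The simplicity assumption is removed in the same way from the universal patterns of \cite{YY2}. For the multi-component patterns of \cite{YY3,ZHFW,WZ} with $\gcd(m,k)=1$, Theorem~\ref{thm:five} removes it for all but polylogarithmically many orders in a class modulo $m$, once five orders in that class have been checked.

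\end{document}
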